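# Transparent lines and modularity in Rozansky–Witten theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Knizhnik–Zamolodchikov (KZ) equation equips the derived category of a holomorphic symplectic manifold $X$ with a braiding. We decide when this braiding is non-degenerate. For every projective $X$ other than an abelian surface, a line operator braids trivially with all others exactly when it is built from unitary flat bundles. For a projective irreducible hyperkähler manifold, only the lines built from the unit remain. Projectivity is essential: the braiding on a K3 surface is non-degenerate if and only if the surface is projective. We give applications to foams and to Lagrangian fibrations.

## 1 Introduction

The aim of this paper is to find out which line operators of Rozansky–Witten (RW) theory can be detected by braiding. This question separates a modular tensor category from a merely braided one. A line is *transparent* if its double braiding with every line is the identity. A ribbon fusion category is modular exactly when its transparent objects are sums of the unit [6], and the same criterion applies to finite non-semisimple categories [7].

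In RW theory [2] the lines are objects of $D^b(X)$, where $X$ is a holomorphic symplectic manifold. Kapranov [3] identified the underlying Lie algebra with the Atiyah class, and Roberts and Willerton [4] used it to construct a ribbon structure to all orders. Gukov, Haghighat and Reshetikhin [1] developed the braiding and the associator from a KZ-equation, worked out examples on K3, and proposed a dictionary with modular tensor categories. Qiu [5] studied the $S$-matrix by localization. These works do not establish that the braiding is non-degenerate, and to our knowledge its transparent objects have not been determined.

Let $\mathcal U(X)\subset D^b(X)$ be the smallest subcategory that contains the unitary flat bundles and is closed under shifts, cones and direct summands. Its objects are always transparent. We call the braiding *non-degenerate* if there are no others.

**Theorem 1.** *Let $X$ be a connected smooth projective holomorphic symplectic variety that is not an abelian surface. For $E\in D^b(X)$ the following are equivalent:*

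- (a) *$E$ is transparent;*
- (b) *the Atiyah class of $E$ vanishes;*
- (c) *$E\in\mathcal U(X)$.*

*In particular, on every projective irreducible hyperkähler manifold the transparent lines form the thick subcategory generated by $\mathcal O_X$.*

**Theorem 2.** *The Rozansky–Witten braiding of a K3 surface is non-degenerate if and only if the surface is projective.*

The difficulty is that (a) concerns one test object at a time. A non-zero cohomology class can act trivially on every object, and Theorem 2 shows that this does happen for Atiyah classes. We therefore have to produce enough test objects.

In dimension at least four they come from Goodwillie's theorem [8]. We use it as it is used for tangent spaces to Chow groups [11, 12], and then adapt a slope argument of Biswas for holomorphic connections [13]. On K3 this method fails, because the braiding lives in the top cohomological degree. There we test against singular curves, among them the images of sections of an elliptic surface. Biswas and Gurjar [14] showed that, on a surface, connections along all smooth embedded curves need not give a connection on the bundle.

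Section 2 recalls the braiding and gives a local test for transparency. Section 3 proves Theorem 1 in dimension at least four. Section 4 treats K3 surfaces and completes both theorems. Section 5 contains the applications.

## 2 Line operators in Rozansky–Witten theory

### 2.1 Basics

Let $X$ be a connected compact Kähler manifold of complex dimension $d$, with holomorphic symplectic form $\omega$ and dual bivector $\tilde\omega$. We write $T$ and $\Omega$ for the tangent and cotangent bundles. Tensor products and $\mathcal End$ are derived.

Each $E\in D^b(X)$ has an Atiyah class $\alpha_E\in H^1(\mathcal End\,E\otimes\Omega)$. It is natural in $E$ and obeys the Leibniz rule. The traces of its powers are, up to non-zero constants, the components of the Chern character. Let
$$a_E\in H^1(\mathcal End\,E\otimes T)$$
be its image under $\tilde\omega$. For $W\in D^b(X)$ and $\xi\in H^1(W\otimes T)$, contraction gives a class $\xi\cdot\alpha_F\in H^2(W\otimes\mathcal End\,F)$.

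In the notation of [1],
$$H_{E,F}=a_E\cdot\alpha_F\in\mathrm{Ext}^2(E\otimes F,E\otimes F),\qquad C_E=\tilde\omega(\alpha_E,\alpha_E)\in \mathrm{Ext}^2(E,E),$$
and
$$C_{E\otimes F}=C_E\otimes1+1\otimes C_F+2H_{E,F}.\tag{2.1}$$

We use the standard facts about Hermitian–Einstein connections [21]. Polystable bundles carry such connections, and tensor products of polystable bundles are polystable. Holomorphic maps between polystable bundles of equal slope are parallel. We also use the additivity of traces on filtered complexes [20, Ch. V].

### 2.2 Braiding and transparent lines

The category of lines $\mathcal C(X)$ has the objects of $D^b(X)$ and the morphisms $\bigoplus_{k\ge0}\hbar^k\mathrm{Ext}^{2k}(E,F)$. Its associator is the connection matrix between $z=0$ and $z=1$ of the KZ-equation
$$\Psi'(z)=\hbar\Big(\frac{H_{A,B}}{z}+\frac{H_{B,C}}{z-1}\Big)\Psi(z).$$
Its braiding is $R_{A,B}=P_{A,B}\circ\exp(i\pi\hbar H_{A,B})$, where $P_{A,B}$ is the flip [1, 4]. The double braiding is $\exp(2\pi i\hbar H_{A,B})$, so
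$$E\text{ is transparent}\iff H_{E,F}=0\ \text{ for all }F\in D^b(X).$$
In particular (b) implies (a).

**Lemma 1.** *Every $E\in\mathcal U(X)$ has $\alpha_E=0$.*

*Proof.* Consider $(0,q)$-forms with values in a unitary flat bundle. By Hodge theory the harmonic ones are exactly the $\partial$-closed ones, since these are the conjugates of holomorphic forms. They are closed under wedge product. Hence they form a quasi-isomorphic dg subcategory of the Dolbeault dg category of unitary flat bundles.

Every iterated cone of such bundles is therefore represented by a twisted complex $(\bigoplus U_i[n_i],\bar\partial+\beta)$ with $\partial\beta=0$. Its Atiyah class is represented by $[\partial,\bar\partial+\beta]=\partial\beta=0$. Vanishing passes to direct summands. ∎

It remains to prove that (a) implies (c).

**Example.** If $X$ is K3 and $u$ generates $H^2(\mathcal O_X)$, then
$$P=\mathrm{Cone}\big(u:\mathcal O_X[-2]\to\mathcal O_X\big)\tag{2.2}$$
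is transparent. It is not a sum of shifts of the unit, so cones cannot be omitted from (c).

### 2.3 Lines supported at points

**Lemma 2.** *The cohomology sheaves of a transparent object are locally free.*

*Proof.* At a given point, represent $E$ over $\mathbb C[[x_1,\dots,x_d]]$ by a minimal free complex $(N,\delta)$, so that $\delta(0)=0$. Suppose $\delta\neq0$. After a linear change of coordinates its restriction to the $x_1$-axis is $x_1^k\delta_k+\cdots$, with $\delta_k\ne0$ and $k\geq1$.

Let $Z$ be defined by $(x_1^k,x_2,\dots,x_d)$. The Koszul resolution of $\mathcal O_Z$ has differential $x_1^k\iota_1+\sum_{j\ge2}x_j\iota_j$. Since $\delta$ vanishes on $Z$,
$$\mathrm{Ext}^*(E\otimes\mathcal O_Z,E\otimes\mathcal O_Z)=\mathrm{End}(N)\otimes\mathcal O_Z\otimes\Lambda(\iota_1,\dots,\iota_d).$$

The Atiyah class of a free complex is represented, up to sign, by the derivative of its differential. For $j\ge2$ the coefficient of $\iota_j$ in $H_{E,\mathcal O_Z}$ is therefore $\pm\sum_i\tilde\omega^{ij}\partial_i\delta|_Z$, and it must vanish.

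Multiply by $\omega_{j1}$ and sum over $j\geq2$. As $\omega_{11}=0$, we obtain $\partial_1\delta|_Z=0$. But $\partial_1\delta|_Z=kx_1^{k-1}\delta_k\neq0$. Hence $\delta=0$. ∎

## 3 Modularity in higher dimensions

### 3.1 Absolute differential forms

In Sections 3.1 and 3.2, $X$ is any smooth connected complex projective variety. There is an exact sequence
$$0\to\mathcal O_X\otimes_{\mathbb C}\Omega_{\mathbb C/\mathbb Q}\to\Omega_{X/\mathbb Q}\to\Omega\to0,\tag{3.1}$$
with extension class $\kappa\in H^1(T)\otimes\Omega_{\mathbb C/\mathbb Q}$. Let $\mathfrak k\subset H^1(T)$ be the span of the components of $\kappa$.

The Atiyah class of a vector bundle $F$ lifts to a class $\alpha_F^{\mathbb Q}\in H^1(\mathcal End\,F\otimes\Omega_{X/\mathbb Q})$. In particular, for every line bundle $L$,
$$v\lrcorner\, c_1(L)=0\in H^2(\mathcal O_X)\qquad(v\in\mathfrak k).\tag{3.2}$$

The next lemma is a form of the description of tangent spaces to K-theory by absolute differentials [11, 12].

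**Lemma 3.** *For a vector bundle $M$, the group $H^2(\Omega_{X/\mathbb Q}\otimes M)$ is spanned over $\mathbb Q$ by the classes $\mathrm{tr}(\varphi\,\alpha^{\mathbb Q}_F)$, where $F$ is a vector bundle and $\varphi\in H^1(\mathcal End\,F\otimes M)$.*

*Proof.* Let $X'=\mathrm{Spec}_X(\mathcal O_X\oplus M)$ with $M^2=0$. A vector bundle $F'$ on $X'$ has transition functions $(1+\varphi_{ab})g_{ab}$, where $g$ defines a bundle $F$ on $X$ and $\varphi$ defines a class in $H^1(\mathcal End\,F\otimes M)$.

Goodwillie's theorem [8] says that, for a nilpotent ideal in a $\mathbb Q$-algebra, the Chern character from relative K-theory to relative negative cyclic homology over $\mathbb Q$ is an isomorphism. By Zariski descent the same holds for $X\subset X'$; see [9]. This inclusion has a retraction, so
$$\ker\big(K_0(X')\to K_0(X)\big)\cong\ker\big(HN_0(X')\to HN_0(X)\big).\tag{3.3}$$
Since $X'$ is projective, $K_0(X')$ is generated by vector bundles.

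The Hochschild–Kostant–Rosenberg (HKR) map sends the cyclic mixed complex of $\mathcal O_{X'}$ to $(\Omega^\bullet_{X'/\mathbb Q},0,d)$. The resulting map
$$K_0(X')\to HN_0(X')\to H^2(\Omega^2_{X'/\mathbb Q})$$
sends $F'$ to a fixed non-zero rational multiple of $\mathrm{tr}\,(\alpha_{F'}^{\mathbb Q})^2$. This holds on smooth varieties [10], and follows for $X'$ by pulling back from products of Grassmannians.

All these complexes are graded by the degree in $M$. In weights at most one, $\mathcal O_X\oplus M$ agrees with $\mathrm{Sym}\,M$, which is locally a filtered colimit of smooth $\mathbb Q$-algebras. Thus HKR is a quasi-isomorphism in weight one.

Let $\iota$ be contraction with the Euler vector field of the grading. In weight one we have $d\iota+\iota d=1$. So the de Rham complex is exact in that weight, and $\iota$ identifies its closed $p$-forms with $\Omega^{p-1}_{X/\mathbb Q}\otimes M$. The weight-one summand of $HN_0(X')$ is consequently
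$$\prod_{p\geq1}H^p(\Omega^{p-1}_{X/\mathbb Q}\otimes M).$$

By (3.3), the weight-one parts of the classes $\iota\,\mathrm{tr}\,(\alpha_{F'}^{\mathbb Q})^2$ span the factor $p=2$. Finally, $\iota$ is a derivation and $\iota\,\alpha^{\mathbb Q}_{F'}=\pm\varphi$. These weight-one parts therefore equal $\pm2\,\mathrm{tr}(\varphi\,\alpha_F^{\mathbb Q})$. ∎

### 3.2 Testing against vector bundles

**Lemma 4.** *Let $d\ge3$, and let $W\in D^b(X)$ have Tor-amplitude in non-negative degrees. Suppose that $\xi\in H^1(W\otimes T)$ satisfies $\xi\cdot\alpha_F=0$ for every vector bundle $F$. Then $\xi\in H^0(W)\cdot\mathfrak k$.*

*Proof.* Put $N=W^\vee\otimes K_X[d-3]$. By Serre duality, $H^2(N\otimes\Omega)$ is dual to $H^1(W\otimes T)$, and $H^3(N)$ is dual to $H^0(W)$. The annihilator of $H^0(W)\cdot\mathfrak k$ is therefore the kernel of
$$\kappa:H^2(N\otimes\Omega)\to H^3(N)\otimes\Omega_{\mathbb C/\mathbb Q}.\tag{3.4}$$

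Resolve $N^\vee$ on the left by sums $Q^i$ of sufficiently negative line bundles. Because $d\geq3$, the complex $N^\vee$ has Tor-amplitude in non-negative degrees. Hence $\mathrm{coker}(Q^{-1}\to Q^0)$ is a vector bundle, which we call $M^\vee$.

Dualizing gives a morphism $M\to N$. Its cone is a bounded complex of sums of very positive line bundles, placed in negative degrees. By Serre vanishing, $M\to N$ induces isomorphisms on $H^2(-\otimes\Omega)$ and on $H^3(-)$.

By the long exact sequence of (3.1) tensored with $M$, the kernel of (3.4) is the image of $H^2(\Omega_{X/\mathbb Q}\otimes M)$. By Lemma 3 it is spanned by classes $\mathrm{tr}(\varphi\,\alpha_F)$. For these, the Serre pairing gives
$$\langle\xi,\mathrm{tr}(\varphi\,\alpha_F)\rangle=\pm\langle\xi\cdot\alpha_F,\varphi\rangle=0 .$$
Thus $\xi$ lies in the double annihilator of $H^0(W)\cdot\mathfrak k$. ∎

### 3.3 Proof of Theorem 1 for $d\ge4$

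Let $E$ be transparent and let $G=\mathcal H^j(E)$. By Lemma 2, $G$ is a vector bundle. It suffices to show that $G\in\mathcal U(X)$ for each $j$.

**Passing to a cohomology sheaf.** The bundle $G$ is not yet known to be transparent, since the extensions within $E$ could cancel its braiding. To isolate it, set
$$W=R\mathcal Hom(\tau_{\le j}E,\tau_{\ge j}E).$$
Its cohomology sheaves are locally free and vanish in negative degrees, and $\mathcal H^0(W)=\mathcal End\,G$. Hence $H^0(W)=\mathrm{End}(G)$, and the map $H^1(\mathcal End\,G\otimes T)\to H^1(W\otimes T)$ is injective.

The composite $\tau_{\le j}E\to E\to\tau_{\ge j}E$ factors through $G[-j]$. By naturality, the image $\xi$ of $a_E$ under $\mathcal End\,E\to W$ is also the image of $\pm a_G$. Transparency gives $\xi\cdot\alpha_F=0$ for all $F$. Lemma 4 now yields
$$\alpha_G=\sum_i\varphi_i\,\eta_i,\qquad\varphi_i\in\mathrm{End}(G),\quad\eta_i=v_i\lrcorner\,\omega,\quad v_i\in\mathfrak k.\tag{3.5}$$
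Direct summands inherit this form, so we may assume that $G$ is indecomposable, of rank $r$.

**Chern classes.** Let $h$ be any ample class. The product $\omega h^{d-1}$ vanishes for reasons of type. Contracting it with $v_i$ and using (3.2) gives
$$\eta_i\,h^{d-1}=0.\tag{3.6}$$

Taking the trace of (3.5), we find $c_1(G)h^{d-1}=0$ for all ample $h$. Differentiating in $h$ gives $c_1(G)^2h^{d-2}=0$. The Hodge index theorem then gives $c_1(G)=0$ in rational cohomology.

The algebra $\mathrm{End}(G)$ is local. Write $\varphi_i=\lambda_i+\nu_i$, with $\lambda_i$ a scalar and $\nu_i$ in its nilpotent radical, and put $\eta=\sum\lambda_i\eta_i$. Then $\mathrm{tr}\,\alpha_G=r\eta$, so $\eta=0$. Also $\mathrm{tr}\,\alpha_G^2=r\eta^2=0$. Thus $\mathrm{ch}_2(G)=0$.

**Semistability.** Let $S\subset G$ be the maximal destabilizing subsheaf for $h$. Every $\varphi_i$ preserves $S$. By naturality, the class $\alpha_S-\sum\varphi_i|_S\,\eta_i$ maps to zero in $\mathrm{Ext}^1(S,G\otimes\Omega)$. It therefore comes from $\mathrm{Hom}(S,(G/S)\otimes\Omega)$.

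This group vanishes. Indeed, $\Omega$ is polystable of slope zero by Yau's theorem, so all Harder–Narasimhan slopes of $(G/S)\otimes\Omega$ are smaller than $\mu(S)$. Hence $\alpha_S=\sum\varphi_i|_S\,\eta_i$. Taking the trace and using (3.6) gives $\deg S=0$, so $G$ is semistable.

**Conclusion.** Simpson's theorem [15, Theorem 2] states that a semistable bundle with $\mathrm{ch}_1h^{d-1}=\mathrm{ch}_2h^{d-2}=0$ is an iterated extension of stable bundles with vanishing Chern classes. Such stable bundles are unitary flat by the Donaldson–Uhlenbeck–Yau theorem. Therefore $G\in\mathcal U(X)$. ∎

## 4 RW-theory on K3

From now until Section 5, $X$ is a K3 surface. All objects of $\mathcal U(X)$ then have trivial cohomology sheaves, since $X$ is simply connected and $H^1(\mathcal O_X)=0$.

For $v\in\mathrm{Ext}^2(A,A)$, let $\tau(v)$ be the multiple of $\int_X\omega\wedge\mathrm{tr}\,v$ normalized by
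$$\tau(C_A)=2\int_X\mathrm{ch}_2(A).$$
The pairing $(\varphi,v)\mapsto\tau(\varphi v)$ is the Serre duality between $\mathrm{End}(A)$ and $\mathrm{Ext}^2(A,A)$.

### 4.1 Lines supported on curves

**Lemma 5.** *Let $X$ be projective, $E$ transparent and $G=\mathcal H^j(E)$. For every morphism $f:C\to X$ from a smooth connected projective curve, all direct summands of $f^*G$ have degree zero.*

*Proof.* We may assume that $f$ is non-constant. By Lemma 2, and since complexes on a smooth curve split,
$$f^*E\cong\bigoplus_if^*\mathcal H^i(E)[-i].$$
Let $A$ be a summand of $f^*G$ and let $p\in\mathrm{End}(f^*E)$ be the projector onto $A[-j]$. Take $F=f_*\mathcal O_C$, so that $E\otimes F=f_*f^*E$. We pair the terms of (2.1) with $f_*p$.

- The left side gives $(-1)^j\,2\int\mathrm{ch}_2(f_*A)$.
- The term $C_E\otimes1=f_*f^*C_E$ gives zero, because $\mathrm{Ext}^2_C(A,A)=0$.
- The term $1\otimes C_F$ gives $(-1)^j\,2\,\mathrm{rk}A\int\mathrm{ch}_2(F)$, because the partial trace of $f_*p$ over $E$ is $(-1)^j\,\mathrm{rk}A$.

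For a torsion sheaf on K3 we have $\int\mathrm{ch}_2=\chi$. Therefore
$$(-1)^j\,\tau(f_*p\cdot H_{E,F})=\chi(A)-\mathrm{rk}A\,\chi(\mathcal O_C)=\deg A .$$
The left side vanishes by transparency. ∎

By Weil's criterion [18], the conclusion says that $f^*G$ has a holomorphic connection. We need only the following consequence. Let $C$ have genus $g$ and $G$ have rank $r$. Consecutive Harder–Narasimhan slopes of $f^*G$ differ by at most $2g-2$. Otherwise Serre duality would split off a summand of positive degree. Thus
$$\mu_{\max}(f^*G)\le(r-1)\max(0,2g-2).\tag{4.1}$$
In particular, $f^*G$ is semistable of degree zero when $g\le1$.

### 4.2 Projective K3 surfaces

**Proposition 6.** *Let $G$ be a vector bundle on a projective K3 surface. If for every $f:C\to X$ as above all direct summands of $f^*G$ have degree zero, then $G$ is trivial.*

*Proof.* We use two results of Bogomolov–Mumford and Mori–Mukai [17], [16, Ch. 13]. Some ample class $h$ is represented by a sum of rational curves, and $X$ is dominated by a surface fibred in curves of genus one.

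**Semistability.** The bundle $G$ has degree zero on every curve, so $c_1(G)=0$. If $S\subset G$ is saturated of rank $s$, then $\det S\to\Lambda^sG$ vanishes at only finitely many points. The pullback of $G$ to the normalization of a rational curve is trivial, so $\det S$ has non-positive degree there. Hence $G$ is $h$-semistable.

**A filtration on an elliptic surface.** Choose a smooth projective surface $Y$, a surjection $Y\to X$, and a fibration $Y\to B$ whose general fibre $\Phi$ has genus one. Let $G'$ be the pullback of $G$.

Every component of a fibre has geometric genus at most one. By (4.1), $G'$ is semistable of degree zero on its normalization. By openness of semistability, the same holds on the geometric generic fibre. There $G'$ has a full flag with quotients of degree zero, by Atiyah's classification [18]. After a finite base change and a resolution, we may assume that the flag is defined over $\mathbb C(B)$ and that $Y\to B$ has a section $O$.

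The first member of the flag extends to a saturated line subsheaf $L_1\subset G'$, whose inclusion vanishes at only finitely many points. For each component $\Gamma$ of a fibre we get $L_1\cdot\Gamma\le0$, with equality only if the inclusion has no zero on $\Gamma$. Since $L_1\cdot\Phi=0$, equality holds for every $\Gamma$.

So $L_1$ is a subbundle, and $G'/L_1$ is again semistable of degree zero on the normalization of every $\Gamma$. By induction, $G'$ has a filtration by subbundles $G'_i$ whose quotients are line bundles $L_i$ orthogonal to all vertical curves.

**Sections.** Let $D$ be a divisor representing $\det G'_i$. For each $k\in\mathbb Z$, Riemann–Roch on the generic fibre gives a section $Q_k$ such that $Q_k-O-kD$ is linearly equivalent to a vertical divisor. Hence
$$D\cdot Q_k=D\cdot O+kD^2.$$
All the curves $Q_k$ are isomorphic to $B$, so (4.1) bounds $D\cdot Q_k$ from above independently of $k$. This forces $D^2=0$.

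As $D\cdot\Phi=\Phi^2=0$, the Hodge index theorem shows that $D$ is numerically a multiple of $\Phi$. The same then holds for each $L_i$, and so
$$\mathrm{ch}_2(G')=\tfrac12\sum_iL_i^2=0.$$

Thus $G$ is semistable with $c_1=\mathrm{ch}_2=0$. By Simpson's theorem $G\in\mathcal U(X)$, so $G$ is trivial. ∎

A projective holomorphic symplectic surface is K3 or abelian. Lemma 5 and Proposition 6 therefore complete the proof of Theorem 1. They also give one direction of Theorem 2.

### 4.3 Non-projective K3 surfaces

Now assume that $X$ is not projective. Then $\mathrm{NS}(X)$ is negative semi-definite [16, Ch. 17]. We construct a transparent object outside $\mathcal U(X)$.

**a) The lattice $\mathrm{NS}(X)$ is degenerate.** Let $L$ be a line bundle whose class $e\neq0$ is orthogonal to $\mathrm{NS}(X)$. For $\varphi\in\mathrm{End}(F)$, the number $\tau(\varphi H_{L,F})$ is a constant times $e\cdot\mathrm{tr}(\varphi\,\alpha_F)$.

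Filter $F$ by its cohomology sheaves, and filter these so that $\varphi$ acts by scalars on the graded pieces. Additivity shows that $\mathrm{tr}(\varphi\,\alpha_F)$ is a linear combination of first Chern classes, so it is orthogonal to $e$. By Serre duality $H_{L,F}=0$. Thus $L$ is transparent, and $L\notin\mathcal U(X)$.

**b) The lattice $\mathrm{NS}(X)$ is negative definite.** Here $X$ has only finitely many irreducible curves, all smooth and rational with $C^2=-2$. Every line bundle has $h^0\le1$. Fix a Kähler class.

**Lemma 7.** *There is a stable bundle $G$ of rank two, with trivial determinant and $c_2=24$, that is trivial on every irreducible curve in $X$.*

*Proof.* The tangent bundle is stable, and its universal deformation is smooth of dimension $90$. After shrinking the base, all its members are stable.

We count members with a subsheaf of rank one, as in [19]. Such a member is an extension
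$$0\to L\to G\to L^{-1}\otimes I_Z\to0,\qquad|Z|=24+L^2 .$$
Riemann–Roch and $h^0\le1$ give $\dim\mathrm{Ext}^1(L^{-1}\otimes I_Z,L)\le|Z|-2L^2$. For each of the countably many $L$, these bundles therefore depend on at most $3|Z|-2L^2=72+L^2\le72$ parameters. So some member $G$ has no subsheaf of rank one.

Let $C$ be an irreducible curve with defining section $s_C$, and let $s\in H^0(\mathcal End_0G\otimes\mathcal O(C))$. Then $\det s$ is a constant multiple of $s_C^2$. For a suitable constant $\lambda$, the map $s-\lambda s_C$ has vanishing determinant. If $s\neq0$, its kernel has rank one, which is impossible.

By Serre duality, $H^2(\mathcal End_0G\otimes\mathcal O(-C))=0$. Hence $H^1(\mathcal End_0G)\to H^1(\mathcal End_0G|_C)$ is surjective, and a general deformation of $G$ is trivial on $C\cong\mathbb P^1$. There are only finitely many $C$ to consider. ∎

**Proposition 8.** *With $G$ as in Lemma 7 and $P$ as in (2.2), the object $G\otimes P$ is transparent.*

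Since $\mathcal H^0(G\otimes P)=G$ is not trivial, this finishes the proof of Theorem 2.

*Proof.* We have $\alpha_P=0$ by Lemma 1. We also have $u\cdot\mathrm{id}_P=0$, since $P$ is the Koszul complex of $u$. It therefore suffices to show that
$$H_{G,F}\in u\cdot\mathrm{End}(G\otimes F)\qquad\text{for all }F\in D^b(X).$$
Call $\varphi\in\mathrm{End}(G\otimes F)$ *negligible* if $\mathrm{tr}(\varphi\psi)=0$ for all $\psi$. By Serre duality, we must show that $\tau(\varphi H_{G,F})=0$ for every negligible $\varphi$.

**Reduction to polystable bundles.** Filter $F$ by its cohomology sheaves, and each of these by its torsion subsheaf. Filter the torsion using products of the ideals of curves and points. Filter the torsion-free part by the Harder–Narasimhan filtration, refined by the saturated socle filtration.

Let $U$ be any tensor power of $G\cong G^\vee$. Since $U$ is polystable of slope zero, every morphism $U\otimes F\to F$ respects these filtrations. In particular, so does every endomorphism of $G\otimes F$. Both $\mathrm{tr}(\varphi\psi)$ and $\tau(\varphi H_{G,F})$ are thus sums over the graded pieces.

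Torsion pieces contribute to neither sum. For the first this holds because they have rank zero. For the second it holds because $\alpha_G$ restricts to zero on each point and each curve $C$. Indeed, $G|_C$ is trivial, and $H^1(\Omega|_C)\to H^1(\Omega_C)$ is injective since the conormal bundle is $\mathcal O(2)$.

The remaining pieces can therefore be replaced by their double duals, which are polystable bundles. Let $V$ be the sum of these bundles, graded by the parity of the cohomological degree. Write $\bar\varphi$ for the induced endomorphism of $G\otimes V$. Then $\mathrm{tr}(\varphi\psi)=\mathrm{str}(\bar\varphi\bar\psi)$.

**Holonomy.** Give $G$ and the summands of $V$ their Hermitian–Einstein connections, and fix $x\in X$. Since $X$ is simply connected, the closure of the holonomy group of $G\oplus V$ is connected. It maps onto $SU(2)$ because $G$ is stable. Its complexified Lie algebra is thus $\mathfrak{sl}_2\oplus\mathfrak m$, where $\mathfrak m$ acts trivially on $G_x$. Let $\rho$ be the action of $\mathfrak{sl}_2$ on $V_x$.

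The curvature of $V$ is $\rho(\text{curvature of }G)$ plus an $\mathfrak m$-valued form. The endomorphism $\bar\varphi$ is parallel, so the pairing
$$(a,b)\mapsto\mathrm{str}\big(\bar\varphi\,(a\otimes b)\big),\qquad a\in\mathfrak{sl}_2,\quad b\in\mathfrak{sl}_2\oplus\mathfrak m,$$
is invariant. It vanishes for $b\in\mathfrak m$ and is a multiple of the Killing form on $\mathfrak{sl}_2$. With $e_a$ an orthonormal basis of $\mathfrak{sl}_2$, we obtain
$$\tau(\varphi H_{G,F})=\lambda\,\mathrm{str}\Big(\bar\varphi\sum_ae_a\otimes\rho(e_a)\Big),\tag{4.2}$$
where the constant $\lambda$ depends only on $G$.

**Linear algebra.** Each morphism $U\otimes F\to F$ induces an equivariant map $U_x\to\mathrm{End}(V_x)$. Let $\mathcal B$ be the span of all their images. It is an algebra of even endomorphisms, normalized by $\rho$.

By complete reducibility, every $\mathfrak{sl}_2$-equivariant map $\mathrm{End}(G_x)\to\mathcal B$ lifts to a finite sum of the spaces $U_x$, and the lift defines a map of bundles. Hence the elements $\bar\psi$ exhaust the invariants of $\mathrm{End}(G_x)\otimes\mathcal B$.

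If $\varphi$ is negligible, then $\bar\varphi$ is orthogonal to these invariants. Being itself invariant, it is orthogonal to all of $\mathrm{End}(G_x)\otimes\mathcal B$. So $\bar\varphi\in\mathrm{End}(G_x)\otimes\mathfrak r$, where $\mathfrak r$ is the radical of the supertrace form on $\mathcal B$. By (4.2), it remains to prove
$$\mathrm{str}(b\,\rho(e))=0\qquad(b\in\mathfrak r,\ e\in\mathfrak{sl}_2).$$

Replace the even and odd parts of $V_x$ by the sums of their composition factors under the algebra generated by $\mathcal B$ and $\rho(\mathfrak{sl}_2)$. No trace changes. The nilpotent radical of $\mathcal B$ is stable under $\rho$, so it now acts as zero.

Thus $\mathcal B$ acts through a semisimple algebra, whose derivations are inner. We can write $\rho=\rho_0+\rho_1$, where $\rho_0$ takes values in the image of $\mathcal B$ and $\rho_1$ is a representation commuting with $\mathcal B$. Then $\mathrm{str}(b\rho_0(e))=0$ because $b\in\mathfrak r$. The functional $e\mapsto\mathrm{str}(b\rho_1(e))$ vanishes on commutators, hence on all of $\mathfrak{sl}_2$. ∎

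## 5 Applications

### 5.1 Foams

In [1] the group of invertible surface operators is expected to be $\mathrm{Auteq}\,D^b(X)$. If these operators are required to preserve fusion and braiding, a much smaller subgroup remains. The first half of the following proof is the usual reconstruction of a variety from its tensor derived category [22].

**Proposition 9.** *Let $X$ be projective, and let $\Xi$ be an exact $\mathbb C$-linear autoequivalence of $D^b(X)$. Its extension to $\mathcal C(X)$ admits a braided monoidal structure compatible with shifts if and only if $\Xi\cong g^*$ for an automorphism $g$ with $g^*\omega=\omega$.*

*Proof.* Symplectic automorphisms preserve all the structures. Conversely, modulo $\hbar$ the functor $\Xi$ is a tensor autoequivalence of $D^b(X)$.

The minimal non-zero thick tensor ideals consist of the complexes supported at a single closed point [22]. Hence $\Xi(\mathcal O_x)$ is supported at a point. It has the self-extensions of $\mathcal O_x$, so it is a shifted skyscraper sheaf [23, Lemma 4.5]. The shift is zero because $\Xi(\mathcal O_X)\cong\mathcal O_X$. Orlov's theorem and [23, Corollary 5.23] now give $\Xi\cong g^*$.

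Compare the double braidings at order $\hbar$. The operators $H$ formed from $\omega$ and from $g^*\omega$ are conjugate by a natural automorphism of the tensor product. For the basis $\xi_i$ of $\mathrm{Ext}^1(\mathcal O_x,\mathcal O_x)=T_x$ we have
$$H_{\mathcal O_x,\mathcal O_x}=\pm\sum\tilde\omega^{ij}(x)\,\xi_i\otimes\xi_j .$$
The morphisms $\xi_i\otimes\xi_j$ are linearly independent and commute with every such automorphism. Therefore $g^*\omega=\omega$. ∎

### 5.2 Lagrangian fibrations

Let $X$ be projective and let $f:X\to\mathbb P^n$ be a Lagrangian fibration with $n\ge3$. The lines $f^*F$ braid trivially with each other, and we can determine which vector bundles $G$ braid trivially with all of them.

The map $f$ is flat, so $W=Rf_*\mathcal End\,G$ has Tor-amplitude in non-negative degrees. By the projection formula, $H_{G,f^*F}=\xi\cdot\alpha_F$, where
$$\xi=df(a_G)\in H^1(X,\mathcal End\,G\otimes f^*T_{\mathbb P^n})=H^1(\mathbb P^n,W\otimes T_{\mathbb P^n}).$$
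On $\mathbb P^n$ we have $\mathfrak k=0$. By Lemma 4, $G$ braids trivially with every $f^*F$ exactly when $\xi=0$. Equivalently, $G$ admits a holomorphic partial connection along the Hamiltonian vector fields $f^*\Omega_{\mathbb P^n}\to T$ of the integrable system.

### 5.3 Additions to the dictionary

The results add the following entries to the dictionary of [1], for projective targets.

| Braided category | Geometry of $X$ |
|---|---|
| Transparent line | Complex with vanishing Atiyah class |
| Müger center | Thick subcategory generated by unitary flat bundles |
| Transparent lines generated by the unit | Holds when $X$ is simply connected |
| Autoequivalence that can be made braided | Symplectic automorphism |
| Bundle centralizing $f^*D^b(\mathbb P^n)$, $n\ge3$ | Bundle with a connection along the Hamiltonian flows |

The first two entries are not proved here for abelian surfaces, where neither Lemma 4 nor the rational curves of Section 4.2 are available. We also leave open the classification for non-compact targets and for non-projective targets of dimension greater than two.

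## References

1. S. Gukov, B. Haghighat and N. Reshetikhin, *Foams and KZ-equations in Rozansky–Witten theories*, arXiv:2407.19757.
2. L. Rozansky and E. Witten, *Hyper-Kähler geometry and invariants of three-manifolds*, Selecta Math. 3 (1997) 401.
3. M. Kapranov, *Rozansky–Witten invariants via Atiyah classes*, Compositio Math. 115 (1999) 71.
4. J. Roberts and S. Willerton, *On the Rozansky–Witten weight systems*, Algebr. Geom. Topol. 10 (2010) 1455.
5. J. Qiu, *Rozansky–Witten theory, localised then tilted*, arXiv:2011.05375.
6. M. Müger, *On the structure of modular categories*, Proc. London Math. Soc. 87 (2003) 291.
7. K. Shimizu, *Non-degeneracy conditions for braided finite tensor categories*, Adv. Math. 355 (2019) 106778.
8. T. Goodwillie, *Relative algebraic K-theory and cyclic homology*, Ann. of Math. 124 (1986) 347.
9. G. Cortiñas, C. Haesemeyer and C. Weibel, *Infinitesimal cohomology and the Chern character to negative cyclic homology*, Math. Ann. 344 (2009) 891.
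10. C. Weibel, *The Hodge filtration and cyclic homology*, K-Theory 12 (1997) 145.
11. M. Green and P. Griffiths, *On the Tangent Space to the Space of Algebraic Cycles on a Smooth Algebraic Variety*, Ann. of Math. Studies 157 (2005).
12. B. Dribus, J. W. Hoffman and S. Yang, *Infinitesimal theory of Chow groups via K-theory, cyclic homology and the relative Chern character*, arXiv:1501.07525.
13. I. Biswas, *Vector bundles with holomorphic connection over a projective manifold with tangent bundle of nonnegative degree*, Proc. Amer. Math. Soc. 126 (1998) 2827.
14. I. Biswas and S. Gurjar, *Connections and restrictions to curves*, arXiv:1805.05611.
15. C. Simpson, *Higgs bundles and local systems*, Publ. Math. IHÉS 75 (1992) 5.
16. D. Huybrechts, *Lectures on K3 Surfaces*, Cambridge University Press (2016).
17. S. Mori and S. Mukai, *The uniruledness of the moduli space of curves of genus 11*, Lecture Notes in Math. 1016 (1983) 334.
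18. M. Atiyah, *Complex analytic connections in fibre bundles*, Trans. Amer. Math. Soc. 85 (1957) 181; *Vector bundles over an elliptic curve*, Proc. London Math. Soc. 7 (1957) 414.
19. C. Bănică and J. Le Potier, *Sur l'existence des fibrés vectoriels holomorphes sur les surfaces non-algébriques*, J. reine angew. Math. 378 (1987) 1.
20. L. Illusie, *Complexe cotangent et déformations I*, Lecture Notes in Math. 239 (1971).
21. S. Kobayashi, *Differential Geometry of Complex Vector Bundles*, Princeton University Press (1987); K. Uhlenbeck and S.-T. Yau, *On the existence of Hermitian–Yang–Mills connections in stable vector bundles*, Comm. Pure Appl. Math. 39 (1986) S257.
22. R. Thomason, *The classification of triangulated subcategories*, Compositio Math. 105 (1997) 1; P. Balmer, *The spectrum of prime ideals in tensor triangulated categories*, J. reine angew. Math. 588 (2005) 149.
23. D. Huybrechts, *Fourier–Mukai Transforms in Algebraic Geometry*, Oxford University Press (2006).
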